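\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}
\title[Non-compact convex hulls: a short proof]{Non-compact convex hulls in CAT(0) spaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 52A05, 05C38}
\keywords{Hadamard space, convex hull, Euclidean cone, girth}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Goodwin and Lytchak that three points
in a CAT(0) space can have a non-compact closed convex hull. The underlying
graph comes from a pigeonhole argument that involves no metric.
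\end{abstract}
\maketitle

\section{Introduction}
Gromov asked in \cite[6.B$_1$(f)]{Gro93} whether compact subsets of complete
CAT(0) spaces have compact closed convex hulls. After related counterexamples
of Monod \cite{Mon16} and Basso--Krifka--Soultanis \cite{BKS24}, Goodwin
\cite{Goo26} settled the question in the negative, by means of a finite set in
the Euclidean cone over a graph. Lytchak \cite{Lyt26} and, in parallel,
Goodwin in the revised version of \cite{Goo26} simplified the example and
reduced the set to three points.

Both proofs grow the graph by a saturation process, in which short intervals
are attached between distant vertices for as long as possible. They must then
show that the process never dies out, that shortcuts through the initial graph
do not spoil this estimate, and that the changing metrics have a good limit.
The proof below needs none of these three steps. We fix the size of each
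generation of vertices in advance and build an abstract graph by the
pigeonhole principle. Lengths and the three points are added at the very end.

We prove the result in the form given to it in \cite[Theorem~1.1]{Lyt26}.

\begin{theorem}\label{thm:main}
There is a proper, unbounded metric graph $Y$ of girth at least $2\pi$
containing a set $A$ of three points for which the following holds.

Regard $Y$ as the unit sphere of its Euclidean cone $X=C(Y)$, which is a
CAT(0) space. Then the convex hull of $A$ in $X$ contains a ball around the
tip $o$, and the closure of this hull is not compact.
\end{theorem}

We record what is borrowed and what is new.
\begin{itemize}
\item The plan is Goodwin's: take the cone over a graph of bounded degree in
which each new vertex has two parents, with edge lengths that are
square-summable but not summable. So is the comparison of the size of a
generation with the size of a ball. The passage to the cone in
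Section~\ref{sec:cone} is a shortened form of \cite[Proposition~2.3]{Lyt26}.

\item Edge lengths of order $1/n$, the wheel in Section~\ref{sec:wheel}, and
the three cases for cycles in the wheel appear in the revised version of
\cite{Goo26}; see Lemma~1 there.

\item The new ingredient is the combinatorial Lemma~\ref{lem:generations},
which is in the spirit of the classical argument of Erd\H os--Sachs
\cite{ES63} for graphs of large girth. It replaces the saturation process and
the growth estimates \cite[Theorem~2]{Goo26} and \cite[Lemma~3.4]{Lyt26}.

\item The lemma lets us reverse the order of the construction. The wheel is
attached last, so it enters no count, and the matchings of
\cite[Proposition~3.2]{Lyt26} are not needed. Only one metric is ever defined,
so there is no limit to analyze as in \cite[Proposition~3.3]{Lyt26}.

\item From the literature, the proof uses only the standard facts about cones
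recalled in Section~\ref{sec:conventions}. It ends in
Section~\ref{sec:wheel}. The optional Section~\ref{sec:variants} describes two
variants, one of which defines the graph by a formula.
\end{itemize}

\section{Convex hulls in cones}

\subsection{Conventions}\label{sec:conventions}
A \emph{metric graph} is a connected, locally finite graph whose edges are
intervals of positive length, equipped with the path metric. An \emph{arc} is
an embedded compact interval, a \emph{cycle} is an embedded circle, and the
\emph{girth} is the infimum of the lengths of cycles. A space is \emph{proper}
if its closed balls are compact.

The Euclidean cone $X=C(Y)$ consists of the tip $o$ and the points $(t,y)$
with $t>0$ and $y\in Y$. The point $(t,y)$ has distance $t$ from $o$, and
\begin{equation}\label{eq:cone}
 d\bigl((s,x),(t,y)\bigr)^2=s^2+t^2-2st\cos\min\{d_Y(x,y),\pi\}.
\end{equation}
We identify $y$ with $(1,y)$. The cone over a complete space is complete, and
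by Berestovskii's theorem the cone over a CAT(1) space is CAT(0); see
\cite[Proposition~I.5.9 and Theorem~II.3.14]{BH99}.

Let $Y$ be a proper metric graph of girth at least $2\pi$. It is complete and
geodesic. A geodesic triangle of perimeter less than $2\pi$ contains no cycle,
so it is a possibly degenerate tripod. Hence $Y$ is CAT(1) and $X$ is a
complete CAT(0) space. Formula \eqref{eq:cone} has two consequences.
\begin{enumerate}
\item[(a)] An arc in $Y$ of length $\theta<\pi$ is a shortest path, by the
girth bound. The cone over it is therefore a convex subset of $X$, isometric
to a plane sector of angle $\theta$.
\item[(b)] If $d_Y(x,y)\geq\pi$, then the geodesic from $(s,x)$ to $(t,y)$ has
length $s+t$ and passes through $o$.
\end{enumerate}

\subsection{What is needed from the graph}
The next statement, a version of \cite[Proposition~2.1]{Lyt26}, is proved in
Section~\ref{sec:construction}.

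\begin{proposition}\label{prop:graph}
There are a proper, unbounded metric graph $Y$ of girth at least $2\pi$,
subsets $A_0\subset A_1\subset\cdots$ with union $Y$, and numbers
$\beta_i\in(0,\pi/2)$ with $\sum_{i\geq1}\beta_i^2<\infty$, such that $A_0$
has three points and every point of $A_i\setminus A_{i-1}$ lies on an arc of
length $2\beta_i$ with both ends in $A_{i-1}$.
\end{proposition}

\subsection{From the graph to the cone}\label{sec:cone}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Proposition~\ref{prop:graph}]
Let $C\subset X$ be the convex hull of $A=A_0$. Put $r_0=1$ and
$r_i=r_{i-1}\cos\beta_i$. Since $0<\cos\beta_i<1$ and
$\sum(1-\cos\beta_i)\leq\sum\beta_i^2<\infty$, the numbers $r_i$ decrease to a
limit $r>0$. We show by induction that
\begin{equation}\label{eq:claim}
 \text{for every $y\in A_i$ there is $t\geq r_i$ with $(t,y)\in C$.}
\end{equation}
This is clear for $i=0$. Let $y\in A_i\setminus A_{i-1}$ lie on an arc of
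length $2\beta_i$ with ends in $A_{i-1}$, and consider the plane sector over
this arc, given by~(a). By induction, its two boundary rays contain points
$p,q\in C$ at distance at least $r_{i-1}$ from $o$. The components of $p$ and
$q$ along the bisector of the sector are at least $r_{i-1}\cos\beta_i=r_i$, so
the same holds for every point of the segment $pq$. This segment lies in $C$
and meets the ray through $y$, which proves \eqref{eq:claim}.

Thus $C$ meets every ray from $o$ at distance at least $r$ from $o$. As $Y$ is
unbounded, it contains points $y_1,y_2,\ldots$ at mutual distances at least
$\pi$. Applying (b) to the rays through $y_1$ and $y_2$ gives $o\in C$. By
convexity, $C$ contains the closed ball of radius $r$ around $o$. The points
$(r,y_j)$ of this ball are at mutual distance $2r$, so the closure of $C$ is
not compact.
\end{proof}

\section{Building the graph}\label{sec:construction}

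\subsection{Generations with long cycles}
In this subsection, edges have no lengths.

\begin{lemma}\label{lem:generations}
There are a constant $c>0$ and a graph $\Gamma$ whose vertices are divided
into finite, nonempty generations $V_1,V_2,\ldots$ such that
\begin{enumerate}
\item each vertex of $V_n$, $n\geq2$, is joined by one edge to each of two
distinct vertices of $V_{n-1}$, its \emph{parents}, and there are no other
edges;
\item a cycle whose highest generation is $V_n$ has at least $cn$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $|V_n|=2^{n+2}$ and $c=1/4$. Starting from $V_1$, insert the vertices
one at a time, generation by generation. No vertex will get more than eight
children, so all degrees stay at most ten. Call a vertex \emph{free} if it
currently has fewer than eight children.

Suppose that $v\in V_n$ is to be inserted. So far, fewer than
$2|V_n|=4|V_{n-1}|$ edges join $V_{n-1}$ to $V_n$. Hence more than half of the
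vertices of $V_{n-1}$ are free, that is, more than $2^n$ of them. Let $u$ be
one of these. At most $11^{n/4}<2^n$ vertices can be reached from $u$ along at
most $n/4$ edges, so some free vertex $w\in V_{n-1}$ cannot be reached in this
way. Make $u$ and $w$ the parents of $v$.

Every cycle created by this step contains an old path from $u$ to $w$, so it
has more than $n/4$ edges. This proves (2), because a cycle is created by the
insertion of a vertex of its highest generation.
\end{proof}

\subsection{Adding lengths and a wheel}\label{sec:wheel}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
Take $\Gamma$ and $c$ from Lemma~\ref{lem:generations}. Fix an integer
$m\geq2\pi/c$ and delete all generations below $V_m$. Put $N=|V_m|\geq2$ and
\[
 \lambda=\frac\pi2-\frac1N>1,\qquad
 \alpha_m=\alpha_{m+1}=\lambda,\qquad
 \alpha_n=\frac{2\pi}{cn}\quad(n\geq m+2).
\]
The sequence $(\alpha_n)_{n\geq m}$ is nonincreasing, and
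$2\pi/(cn)\leq\alpha_n<\pi/2$ for all $n\geq m$.

On a circle $S$ of length $9$, mark $2N$ equally spaced points. Give each
vertex of $V_m$ its own pair of opposite marked points as parents, and join it
to them by two edges, called \emph{spokes}. For all $n\geq m$, let the edges
from the vertices of $V_n$ to their parents have length $\alpha_n$. This
defines a metric graph $Y$.

\emph{Girth.} A cycle disjoint from $S$ lies in $\Gamma$. If its highest
generation is $V_n$, it has at least $cn$ edges of length at least $\alpha_n$,
so its length is at least $2\pi$.

A cycle meeting $S$ contains one of the $2N$ edges of $S$, since each marked
point carries only one spoke. We count its vertices in the set $V_m$, which
separates $S$ from the higher generations. If there is none, the cycle is $S$
and has length $9>2\pi$. If there is exactly one, the cycle consists of two
spokes and half of $S$, and has length $2\lambda+9/2>2\pi$. If there are at
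least two, each of them contributes two edges of length $\lambda$, and the
length of the cycle is at least
\[
 4\lambda+\frac9{2N}>2\pi.
\]

\emph{Properness and unboundedness.} A path from $S$ to $V_n$ passes through
all the generations in between, so its length is at least
$\alpha_m+\dots+\alpha_n$. These sums tend to infinity, and the generations
are finite and nonempty. Hence $Y$ is unbounded and every ball meets only
finitely many edges. In particular, $Y$ is proper.

\emph{Exhaustion.} Let $A_0$ consist of three equally spaced points of $S$,
and put $A_1=S$ and $\beta_1=3/2<\pi/2$. For $i\geq2$, put
$\beta_i=\alpha_{m+i-2}$, and obtain $A_i$ from $A_{i-1}$ by adding the closed
edges from the vertices of $V_{m+i-2}$ to their parents. The two edges from
such a vertex to its parents form an arc of length $2\beta_i$ with ends in
$A_{i-1}$. The sets $A_i$ exhaust $Y$, and $\sum\beta_i^2<\infty$.
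\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Two variants}\label{sec:variants}
Any graph as in Lemma~\ref{lem:generations} can be used in
Section~\ref{sec:wheel}. Here are two other choices.

\emph{Smaller degrees.} The degrees in $Y$ lie between two and ten. To recover
the upper bound six of \cite{Goo26,Lyt26}, allow only four children, and take
$|V_1|=8$ and $|V_n|=\lfloor\frac32|V_{n-1}|\rfloor$. The number of free
vertices in $V_{n-1}$ then exceeds $|V_{n-1}|/4\geq(4/3)^n>7^{n/7}$, so the
proof of the lemma works with $c=1/7$.

\emph{A graph given by a formula.} Following Margulis \cite{Mar82}, one can
use matrices instead of counting. It is classical that $\SL_2(\Z)$ contains
free groups of every finite rank. Let $a_1,\ldots,a_{32}$ be a basis of such a
group, and let $M$ bound the operator norms of all $a_i^{\pm1}$. Put
$V_n=\SL_2(\Z/2^n\Z)$. A matrix $g\in V_n$, $n\geq2$, is determined by its
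reduction $\bar g\in V_{n-1}$ and an index $i\in\{1,\ldots,16\}$ that encodes
the digits of weight $2^{n-1}$ of its four entries. Join $g$ to $\bar ga_i$
and $\bar ga_{i+16}$ by edges labelled $a_i$ and $a_{i+16}$.

Distinct edges with the same label have distinct upper ends and distinct lower
ends. So if we read the labels along a cycle with $k\geq2$ edges, inverting
those passed upwards, we get a reduced word of length $k$. It represents a
matrix $w\neq I$. If $V_j$ and $V_n$ are the lowest and highest generations of
the cycle, then $w\equiv I \pmod{2^j}$. Hence $2^j\leq\|w-I\|\leq2M^k$ and
\[
 n\leq j+k/2\leq(1+\log_2M)\,k.
\]
This is property (2). It also excludes double edges in high generations, so
both properties hold once the first few generations are dropped and the rest
are renumbered.

\end{document}
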